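\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assume}[theorem]{Assumption}

\newcommand{\N}{^{(N)}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tgel}{T_{\mathrm{gel}}}
\newcommand{\Ctyp}{\mathcal{C}_{\mathrm{typ}}}
\newcommand{\GW}{\mathbb{GW}}
\newcommand{\op}{o_{\P}(1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of self-organized criticality\\ for coagulation with limited aggregations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Merle and Normand studied a system of $N$ particles whose arms are bound at random, and in which a cluster becomes inert once its size reaches a threshold $\alpha(N)$. They computed the limiting state of the particles left in solution, and showed that after gelation a typical cluster in solution is a critical Galton--Watson tree.

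We give a short, self-contained proof of both results. The concentration of every finite tree is an explicit function of a single random parameter. Two opposite inequalities force this parameter to be the maximum of an explicit function, and criticality is the first-order condition at this maximum.

No estimate on near-critical random graphs is used. The proof covers all thresholds $1\ll\alpha(N)\ll N$, instead of $N^{4/5}\ll\alpha(N)\ll N$, and requires one moment of the degree distribution, instead of more than five.
\end{abstract}

\noindent\textbf{MSC 2010}: Primary: 60K35; Secondary: 05C80

\section{Introduction}

\subsection{Smoluchowski's equation with limited aggregations}

In Bertoin's version \cite{Bertoin} of Smoluchowski's equation, each particle carries finitely many arms, and each coagulation uses up two of them. The concentration $c_t(a,m)$ of clusters with $a$ free arms and $m$ particles obeys
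\begin{equation}\label{eq:smolu}
\frac{\mathrm{d}}{\mathrm{d}t}c_t(a,m)=\frac12\sum_{\substack{a'+a''=a+2\\ m'+m''=m}}a'a''\,c_t(a',m')\,c_t(a'',m'')-a\,c_t(a,m)\sum_{a',m'}a'c_t(a',m').
\end{equation}
If the particles have enough arms, mass starts to be lost at a finite time. This is called \emph{gelation}. Normand and Zambotti \cite{NZ} solved \eqref{eq:smolu} beyond that time.

The equation does not record the shape of the clusters. Merle and Normand \cite{MN} studied a random graph model which does, and which converges to a time-change of \eqref{eq:smolu}. Their main result is that this model exhibits \emph{self-organized criticality}: from the gelation time on, its typical cluster is exactly critical. Our aim is to prove this result by a direct argument.

\subsection{Model}

There are $N$ particles, of which $N\mu\N(r)$ have \textbf{degree} $r$, meaning that they carry $r$ arms. The arms have independent exponential clocks of parameter $1$, and an arm is \textbf{activated} once its clock has rung. Arms are joined in pairs by \textbf{bonds}, and an arm which is not part of a bond is \textbf{free}. Initially all arms are free.

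The connected components of the resulting multigraph are the \textbf{clusters}. A cluster with fewer than $\alpha(N)$ particles is \textbf{in solution}, as are its particles and arms. The other clusters form the \textbf{gel}.

Rings in the gel have no effect. An arm which rings in solution waits for the next arm to ring in solution, and the two are then bound. In particular, at any time at most one arm in solution is both activated and free, and just after a bond there is none.

\subsection{Related works}

\subsubsection{The original proof}

The proof in \cite{MN} follows the clusters as they fall into the gel one at a time, and there are of the order of $N/\alpha(N)$ of them. Each fall is described through a quantitative refinement of a theorem of Janson and Luczak \cite{JL} on the barely supercritical configuration model. A coupling with a sequence of dynamical configuration models allows this description to be iterated, and leads to a nonlocal PDE. The errors have to be summed over all the falls, which is why $\alpha(N)\gg N^{4/5}$ is assumed. The same strategy was first used for the Erd\H{o}s--R\'enyi graph in \cite{MN0}.

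We know of no other proof. Ours never examines an individual fall, so it neither uses nor recovers the critical-window estimates of \cite{MN}.

\subsubsection{Earlier ideas used here}

Lemma \ref{lem:mart} is an instance of the differential equation method \cite{Wormald}. Solving coagulation equations by induction on the size is classical \cite{McLeod}, and such equations have been lifted to tree-valued types before, for instance by Jacquot \cite{Jacquot}. The product form of the concentrations, and the prediction that the solution stays critical when the gel is inert, go back to the polymer literature \cite{Stockmayer,ZS}.

Step 2 in the proof of Proposition \ref{prop:medium} is the tail estimate of Fournier and Lauren\c{c}ot \cite{FL}, which \cite{MN} also uses to obtain the convergence to \eqref{eq:smolu}. It controls free arms but not mass, and we close this gap by a symmetry argument. Finally, a maximization problem already governs the post-gelation solutions in \cite{NZ}, where it arises from the method of characteristics. The comparison in Section \ref{sec:theta} takes the place of that analysis. Everything we use from these works is proved below.

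\subsubsection{Frozen percolation}

Self-organized criticality through freezing was established on the binary tree by Aldous \cite{Aldous}. For mean-field models in which clusters freeze at a rate proportional to their size, see R\'ath \cite{Rath}, Yeo \cite{Yeo}, and the recent work of R\'ath, Sz\H{o}ke and Yeo \cite{RSY}.

\subsection{Organization of the paper}

Section \ref{sec:outline} states the results and outlines the argument, and Section \ref{sec:prelim} collects three elementary facts. Section \ref{sec:trees} computes the concentration of each finite tree, and Section \ref{sec:medium} shows that finite trees account for almost all of the solution. The limit is identified in Section \ref{sec:limit}. Section \ref{sec:conclusion} deduces the law of a typical cluster and the final concentrations.

\section{Outline and main results}\label{sec:outline}

\subsection{Notation and assumption}

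\begin{assume}\label{as}
The laws $\mu\N$ converge weakly to a probability $\mu$, and their means $m_1\N$ converge to the mean $m_1<\infty$ of $\mu$. There is $r_0\ge3$ with $\mu(r_0)>0$. Finally, $\alpha(N)\to\infty$ and $\alpha(N)/N\to0$.
\end{assume}

This assumption is in force throughout. It is implied by those of \cite{MN}, where in addition $\alpha(N)\gg N^{4/5}$ and the moments of order $5+\eta$ of $\mu\N$ are bounded for some $\eta>0$. Convergence of the means gives uniform integrability:
\begin{equation}\label{eq:UI}
\eps_R:=\sup_N\sum_{r>R}r\mu\N(r)\longrightarrow0\qquad(R\to\infty).
\end{equation}

We write $G_\pi$ for the generating function of a law $\pi$, and $\hat\pi$ for the law with generating function $G_\pi'/G_\pi'(1)$. The tree $\GW_{\pi,\hat\pi}$ is the Galton--Watson tree with offspring law $\pi$ at the root and $\hat\pi$ elsewhere. Let $G=G_\mu$, $\nu=\hat\mu$, $m_2=G''(1)\in(0,\infty]$, and
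\[
\Tgel=-\log(1-m_1/m_2)\ \text{ if } m_2>m_1,\qquad \Tgel=\infty\ \text{ otherwise.}
\]

The \emph{concentration} of a set of objects is its cardinality divided by $N$. At time $t$, we consider the following concentrations:
\begin{itemize}
\item $n\N_t$, for the particles in solution;
\item $p\N_t(k,r)$, for the particles in solution with degree $r$ and $k$ activated arms;
\item $A\N_t$, for the free arms in solution, whose number is $F_t=NA\N_t$.
\end{itemize}
Both $n\N$ and $A\N$ are non-increasing. For $\beta\ge0$, the space $\ell^1_\beta$ has norm $\|u\|_\beta=\sum_{k,r}(1+k^\beta+r^\beta)|u(k,r)|$.

A horizon $T>0$ is fixed but arbitrary. We write $\op$ for a term whose supremum over $t\in[0,T]$ tends to $0$ in probability as $N\to\infty$, and w.h.p.\ for ``with probability tending to $1$''.

\subsection{Results}

The next two statements contain the main theorems of \cite{MN}, namely the last two theorems of its Section 2.

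\begin{theorem}\label{th:limit}
For $t>0$ with $t\ge\Tgel$, the equation
\begin{equation}\label{eq:Q}
(Q(t)-e^{-t})\,G_\nu'(Q(t))=G_\nu(Q(t))
\end{equation}
has a unique solution $Q(t)\in(0,1]$. With $Q(t)=1$ at all other times, $Q$ is continuous on $\R^+$. Let $n_t=G(Q(t))$, and define $p_t$ by
\[
\sum_{k,r}p_t(k,r)x^ky^r=G\big[((Q(t)-e^{-t})x+e^{-t})y\big].
\]
Let $\beta\ge0$ be such that $\sup_N\sum_r r^\gamma\mu\N(r)<\infty$ for some $\gamma>\beta$. Then, for every $T>0$,
\[
\sup_{t\le T}\Big(|n\N_t-n_t|+\|p\N_t-p_t\|_\beta\Big)\longrightarrow0\quad\text{in probability.}
\]
In particular, $(n\N,p\N)\to(n,p)$ in the Skorokhod space $\mathbb D(\R^+,\R)\times\mathbb D(\R^+,\ell^1_\beta)$.
\end{theorem}

One may always take $\beta=0$, and under the assumptions of \cite{MN} one may take any $\beta<5+\eta$. Now define $\pi_t$ by
\[
G_{\pi_t}(x)=\frac{G\big((Q(t)-e^{-t})x+e^{-t}\big)}{G(Q(t))}.
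\]

\begin{theorem}\label{th:typ}
Let $t>0$, and let $\Ctyp\N(t)$ be the cluster of a uniformly chosen particle in solution at time $t$, rooted at this particle. Then $\Ctyp\N(t)$ converges to $\GW_{\pi_t,\hat\pi_t}$ in total variation, and hence in the local weak sense. The mean of $\hat\pi_t$ is less than $1$ if $t<\Tgel$, and equal to $1$ if $t\ge\Tgel$.
\end{theorem}

At time $0$ every cluster is a single particle, in agreement with $\pi_0=\delta_0$.

\subsection{Outline of the argument}

The proof compares a random function with a deterministic one:
\begin{equation}\label{eq:theta}
\theta\N_t=\int_0^t\frac{e^{-2s}}{A\N_s}\dd s,\qquad\qquad
\Theta(t)=\max_{0<q\le1}\frac{q-e^{-t}}{G'(q)}.
\end{equation}
Informally, $\theta\N_t/N$ is the chance that two given arms are bound to each other by time $t$ if neither is lost to the gel. There are three steps.
\begin{enumerate}
\item The concentration of a finite tree is a product, with a factor $\theta\N_t$ for each bond, $e^{-t}$ for each free arm, and $\mu(r)$ for each particle of degree $r$.
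\item These concentrations cannot add up to more than $1$. This forces $\theta\N_t\le\Theta(t)+\op$.
\item Almost all free arms in solution lie on finite trees, so the previous step bounds $A\N$ from above. Inserting this bound in \eqref{eq:theta} gives $\theta\N_t\ge\Theta(t)-\op$.
\end{enumerate}
The maximum in \eqref{eq:theta} is attained at $Q(t)$. After gelation the derivative vanishes there, and this is exactly the criticality of $\hat\pi_t$.

\section{Preliminary results}\label{sec:prelim}

\subsection{The function $Q$}

For $q\in(0,1]$, let $h_t(q)=(q-e^{-t})/G'(q)$.

\begin{lemma}\label{lem:Q}
The function $Q$ of Theorem \ref{th:limit} is well defined and continuous, and $Q(t)$ is the unique maximizer of $h_t$. Moreover,
\begin{equation}\label{eq:envelope}
\Theta(t)=\int_0^t\frac{e^{-2s}}{A_s}\dd s,\qquad\text{where } A_s:=e^{-s}G'(Q(s)).
\end{equation}
\end{lemma}

\begin{proof}
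The function $h_0$ is maximal only at $1$, so $\Theta(0)=0$. For $t>0$, the derivative $h_t'$ has the sign of
\[
g_t(q)=G'(q)-(q-e^{-t})G''(q),
\]
and \eqref{eq:Q} reads $g_t(Q(t))=0$. Now $g_t$ is positive on $(0,e^{-t}]$. It is strictly decreasing on $[e^{-t},1]$, because $g_t'(q)=-(q-e^{-t})G'''(q)$ and $\mu(r_0)>0$. Its final value $g_t(1)=m_1-(1-e^{-t})m_2$ is positive exactly when $t<\Tgel$. In that case $h_t$ is strictly increasing. Otherwise $g_t$ has a single zero in $(0,1]$, which is the unique maximizer of $h_t$.

Since $Q(t)\in[e^{-t},1]$ and $h$ is jointly continuous, every limit point of $Q(s)$ as $s\to t$ maximizes $h_t$. Hence $Q$ is continuous. Finally, for $s<t$, evaluating $h_t-h_s$ at $Q(s)$ and at $Q(t)$ gives
\[
\frac{e^{-s}-e^{-t}}{G'(Q(s))}\le\Theta(t)-\Theta(s)\le\frac{e^{-s}-e^{-t}}{G'(Q(t))}.
\]
Therefore $\Theta'(t)=e^{-t}/G'(Q(t))$, which is \eqref{eq:envelope}.
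\end{proof}

\subsection{Positive concentration}

Let $U_k(t)$ be the number of particles of degree $r_0$, in solution or not, with exactly $k$ activated arms at time $t$. It is binomial with parameters $N\mu\N(r_0)$ and $\binom{r_0}{k}(1-e^{-t})^ke^{-(r_0-k)t}$. By Chebyshev's inequality, for every $\delta\in(0,T)$ there is $b=b(\delta,T)>0$ such that
\begin{equation}\label{eq:U}
\sup_{t\in[\delta,T]}\P\Big(\min_{k\le2}U_k(t)<bN\Big)\longrightarrow0.
\end{equation}
The particles counted by $U_0(T)$ are still isolated at time $T$. Hence, w.h.p.,
\begin{equation}\label{eq:Apos}
A\N_t\ge b\quad\text{for all } t\le T.
\end{equation}

\subsection{A martingale estimate}

The following lemma says that each pair of free arms in solution is bound at an effective rate $1/(F_t-\frac12)$. By a \emph{configuration} we mean a set of bonds, and by a \emph{possible bond} a pair of distinct free arms in solution.

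Suppose that a number $\Delta$ is assigned to each possible bond of each configuration. Let $Y_t$ be the sum of the values of $\Delta$ over the bonds created up to time $t$, each evaluated in the configuration just before its creation. Let
\[
L_t=\frac1{F_t-\frac12}\sum_{\text{possible bonds at time }t}\Delta .
\]

\begin{lemma}\label{lem:mart}
If $|\Delta|\le D$, then $\E\big[\sup_{t\ge0}(Y_t-\int_0^tL_s\dd s)^2\big]\le CD^2m_1\N N$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $s_0=0$, and let $s_1<s_2<\cdots$ be the times at which bonds are created. There are at most $m_1\N N/2$ of them. Condition on the past at time $s_j$, and write $F=F_{s_j}$. If $F\le1$, then no further bond appears and $L$ vanishes from then on.

Otherwise, none of the $F$ free arms in solution has rung. The next bond is therefore uniform among the $\binom F2$ possible ones, and $s_{j+1}-s_j$ is the sum of independent exponential variables of parameters $F$ and $F-1$. This sum has mean $\ell=(F-\frac12)/\binom F2$ and second moment at most $2\ell^2$. It follows that
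\[
\xi_j=Y_{s_{j+1}}-Y_{s_j}\qquad\text{and}\qquad\zeta_j=(s_{j+1}-s_j)L_{s_j}
\]
have the same conditional mean $\ell L_{s_j}$, which is the average of $\Delta$ over the possible bonds. Their conditional second moments are at most $2D^2$. Set $\xi_j=\zeta_j=0$ once no bond is possible. The supremum of $|Y_t-\int_0^tL_s\dd s|$ is at most
\[
\max_j\Big|\sum_{i<j}(\xi_i-\zeta_i)\Big|+\Big(\sum_j\zeta_j^2\Big)^{1/2},
\]
and Doob's $L^2$ inequality gives the result.
\end{proof}

\section{Concentration of trees}\label{sec:trees}

\subsection{Product formula}

Number the arms of each particle. From now on, a \textbf{tree} $\tau$ is a finite cluster without cycles, with a root particle, in which we record the degrees and the numbers of the arms forming each bond. The names of the particles are forgotten. We write $|\tau|$ for its number of particles, $a(\tau)$ for its number of free arms, and $a_0(\tau)$ for the number of free arms of its root. With $r_v$ the degree of the particle $v$, the \textbf{weight} of $\tau$ is
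\[
w_\tau(t,\theta)=e^{-a(\tau)t}\,\theta^{|\tau|-1}\prod_{v\in\tau}\mu(r_v),\qquad t,\theta\ge0.
\]
Let $x\N_t(\tau)$ be the concentration of the particles in solution whose cluster, rooted at that particle, is $\tau$.

\begin{prop}\label{prop:trees}
For every tree $\tau$, we have $x\N_t(\tau)=w_\tau(t,\theta\N_t)+\op$.
\end{prop}

\begin{proof}
Take $N$ so large that $\alpha(N)>|\tau|$. A \emph{copy} of $\tau$ is a bijection from its particles onto a cluster, preserving degrees and bonds, including the arm numbers. Because arms are numbered, a copy is determined by the image of any one particle. Thus $Nx\N_t(\tau)$ is the number of copies, and does not depend on the position of the root.

Let $\Delta$ be the change in this number caused by a possible bond, so that $|\Delta|\le2|\tau|$. We compute the sum of $\Delta$ over the possible bonds, with constants in $O(\cdot)$ depending on $\tau$.

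A given copy is destroyed by the possible bonds that use one of its free arms, and there are $a(\tau)F_t+O(1)$ of these.

When a copy is created, the new bond is the image of exactly one bond $e$ of $\tau$. Cutting $e$ into two free arms splits $\tau$ into two trees $\tau_e'$ and $\tau_e''$, rooted at the ends of $e$. The creations corresponding to $e$ are in bijection with the pairs formed by a copy of $\tau_e'$ and a copy of $\tau_e''$ on distinct clusters. There are $N^2x\N_t(\tau_e')x\N_t(\tau_e'')+O(N)$ such pairs.

Dividing by $N(F_t-\frac12)$, we obtain from Lemma \ref{lem:mart} and \eqref{eq:Apos} that
\begin{equation}\label{eq:ode}
x\N_t(\tau)=x\N_0(\tau)+\int_0^t\Big(\frac1{A\N_s}\sum_e x\N_s(\tau_e')\,x\N_s(\tau_e'')-a(\tau)\,x\N_s(\tau)\Big)\dd s+\op.
\end{equation}

The tree $\tau$ has $|\tau|-1$ bonds, and $a(\tau_e')+a(\tau_e'')=a(\tau)+2$ for each of them. Hence
\[
\frac{\mathrm d}{\mathrm dt}\,w_\tau(t,\theta\N_t)=\frac1{A\N_t}\sum_e w_{\tau_e'}(t,\theta\N_t)\,w_{\tau_e''}(t,\theta\N_t)-a(\tau)\,w_\tau(t,\theta\N_t)
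\]
for almost every $t$. In other words, the weights solve \eqref{eq:ode} without the error term. Also $x\N_0(\tau)\to w_\tau(0,0)$, since $\mu\N\to\mu$. On the event \eqref{eq:Apos}, both $1/A\N$ and $\theta\N$ are bounded on $[0,T]$. The claim follows by induction on $|\tau|$ and Gr\"onwall's lemma.
\end{proof}

\subsection{Total weight}

Define the deterministic quantities $x_t(\tau)=w_\tau(t,\Theta(t))$.

\begin{lemma}\label{lem:weight}
Let $t\ge0$.
\begin{enumerate}
\item If $\theta>\Theta(t)$, then $\sum_\tau w_\tau(t,\theta)>1$.
\item The sum of $x_t(\tau)$ over the trees whose root has degree $r$ and $k$ bound arms is $p_t(k,r)$. Moreover,
\[
\sum_\tau x_t(\tau)=n_t,\qquad\sum_\tau a_0(\tau)\,x_t(\tau)=A_t.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call \emph{branch} the part of a tree that is seen through one arm, looking away from the root. If the arm is free, the branch is \emph{trivial} and has weight $e^{-t}$. Otherwise, it consists of a particle of some degree $r$, the choice of the arm through which this particle is entered, and a branch on each of its $r-1$ other arms. Its weight is then $\theta\mu(r)$ times the product of the weights of these branches.

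Extend $G$ and $G'$ to $[0,\infty]$ as power series. The total weight $q_j$ of the branches with at most $j$ generations satisfies $q_0=e^{-t}$ and $q_{j+1}=e^{-t}+\theta G'(q_j)$. By monotone convergence, the total weight $q$ of all branches is the smallest solution in $(0,\infty]$ of
\begin{equation}\label{eq:fixed}
q=e^{-t}+\theta G'(q).
\end{equation}
A tree is a root with a branch on each arm. So the trees whose root has degree $r$ and $k$ bound arms have total weight
\begin{equation}\label{eq:rootweight}
\mu(r)\binom rk(q-e^{-t})^ke^{-(r-k)t},
\end{equation}
and all trees together have weight $G(q)$.

On $(0,1]$, equation \eqref{eq:fixed} reads $h_t(q)=\theta$. If $\theta>\Theta(t)$, it has no solution there, so $q>1$ and $G(q)>1$. If $\theta=\Theta(t)$, its only solution there is $Q(t)$, by Lemma \ref{lem:Q}. Then $q=Q(t)$, and \eqref{eq:rootweight} equals $p_t(k,r)$. Summing \eqref{eq:rootweight} against $r-k$ gives $e^{-t}G'(Q(t))=A_t$.
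\end{proof}

\section{Medium clusters}\label{sec:medium}

For an integer $K\ge2$, let $\cT_K$ be the finite set of trees with fewer than $K$ particles, all of degree at most $K^2$. The concentration of the particles in solution which these trees do not account for is
\[
\rho^K_t=n\N_t-\sum_{\tau\in\cT_K}x\N_t(\tau)\ge0.
\]

\begin{prop}\label{prop:medium}
We have $\displaystyle\lim_{K\to\infty}\limsup_{N\to\infty}\E\int_0^T\rho^K_t\dd t=0$.
\end{prop}

\begin{proof}
Fix $K$. Call a cluster \textbf{medium} if it is in solution and has at least $K$ particles. Let $M_t$ and $H_t$ be the numbers of particles and of free arms in medium clusters.

\paragraph{1. Few cycles are created.}
Let $Z$ be the number of bonds created up to time $T$ between two arms of the same cluster. For every $R$, a cluster in solution has at most $R\alpha(N)+N\eps_R$ arms. By \eqref{eq:UI}, it thus has at most $d_N$ arms, for a deterministic $d_N=o(N)$. At most $F_td_N/2$ possible bonds lie within a cluster, so Lemma \ref{lem:mart} applies to their indicator with $L_t\le d_N$. This gives
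\begin{equation}\label{eq:Z}
\E Z\le Td_N+O(\sqrt N)=o(N).
\end{equation}

\paragraph{2. Medium clusters have few free arms.}
Consider the sum of $\min(|C|,K)$ over all clusters $C$, gel included. It starts at $N$, never increases, and drops by $K$ whenever two medium clusters merge. So at most $N/K+Z$ bonds are created up to time $T$ with both arms on medium clusters. For the indicator of such bonds,
\[
L_t=\frac{H_t(H_t-1)}{2F_t-1}\ge\frac{H_t(H_t-1)}{2Nm_1\N}.
\]
Lemma \ref{lem:mart} and \eqref{eq:Z} give $\E\int_0^T(H_t/N)^2\dd t\le2m_1/K+o(1)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:H}
\limsup_{N\to\infty}\E\int_0^T\frac{H_t}N\dd t\le\sqrt{\frac{2m_1T}K}.
\end{equation}

\paragraph{3. Their mass is controlled by their free arms.}
Fix $\delta\in(0,T)$, take $b$ from \eqref{eq:U}, and let $t\in[\delta,T]$. Let $k_v$ be the number of activated arms of the particle $v$ at time $t$. Let $M_t'$ be the number of particles of medium clusters with $k_v\in\{1,2\}$. The other particles of these clusters have $k_v\ge3$.

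A cluster of $m$ particles, in which $z$ bonds closed a cycle, has $m-1+z$ bonds. If it is in solution, it therefore has at most $2(m-1+z)+1$ activated arms. Summing over the medium clusters gives $M_t'+3(M_t-M_t')\le2M_t+2Z$, that is,
\begin{equation}\label{eq:M}
M_t\le2M_t'+2Z.
\end{equation}

Now condition on $\mathbf k=(k_v)_{v\le N}$. The times at which the particles ring in $[0,t]$ are then i.i.d., with $k_v$ of them for the particle $v$. The multigraph on the particles at time $t$ is built from these times alone, without reference to the degrees. If $k_v=k_{v'}$, exchanging the ringing times of $v$ and $v'$ preserves the conditional law, and exchanges $v$ and $v'$ in the multigraph.

Consequently, all the particles with $k_v=k$ have the same conditional probability $\lambda_k$ of lying in a medium cluster, whatever their degrees. Each particle counted by $U_1(t)$ or $U_2(t)$ has a free arm, since $r_0\ge3$. Hence
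\[
\E[M_t'\mid\mathbf k]\le N(\lambda_1+\lambda_2),\qquad\E[H_t\mid\mathbf k]\ge U_1(t)\lambda_1+U_2(t)\lambda_2.
\]
By \eqref{eq:U}, it follows that $\E M_t'\le b^{-1}\E H_t+o(N)$. With \eqref{eq:Z} and \eqref{eq:M}, we obtain
\begin{equation}\label{eq:MH}
\E M_t\le\frac2b\,\E H_t+o(N),\qquad\text{uniformly in } t\in[\delta,T].
\end{equation}

\paragraph{4. Conclusion.}
A particle counted by $\rho^K_t$ lies either in a medium cluster, or in a cluster of size less than $K$ which contains a cycle or a particle of degree above $K^2$. There are at most $Nm_1\N/K^2$ particles of such degree, so
\[
N\rho^K_t\le M_t+KZ+Nm_1\N/K.
\]
Using $\rho^K_t\le1$ on $[0,\delta]$, and \eqref{eq:Z}, \eqref{eq:H} and \eqref{eq:MH} on $[\delta,T]$, we get
\[
\limsup_{N\to\infty}\E\int_0^T\rho^K_t\dd t\le\delta+\frac2b\sqrt{\frac{2m_1T}K}+\frac{m_1T}K.
\]
Since $b$ does not depend on $K$, we may let $K\to\infty$ and then $\delta\to0$.
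\end{proof}

\section{Limit}\label{sec:limit}

\subsection{Identification of the parameter}\label{sec:theta}

\begin{prop}\label{prop:theta}
We have $\theta\N_t=\Theta(t)+\op$. Consequently, $x\N_t(\tau)=x_t(\tau)+\op$ for every tree $\tau$.
\end{prop}

\begin{proof}
\emph{Upper bound.} Fix $t\le T$ and $\eps>0$. By Lemma \ref{lem:weight}, there is a $K$ such that
\[
\sum_{\tau\in\cT_K}w_\tau(t,\Theta(t)+\eps)>1.
\]
On the other hand, $\sum_{\tau\in\cT_K}x\N_t(\tau)\le1$. The weights are non-decreasing in $\theta$, so Proposition \ref{prop:trees} shows that $\theta\N_t\le\Theta(t)+\eps$ w.h.p. Apply this on a fine finite grid of times. As $\theta\N$ is non-decreasing and $\Theta$ is continuous, we find that
\begin{equation}\label{eq:upper}
\theta\N_t\le\Theta(t)+\op.
\end{equation}

\emph{Lower bound.} Count the free arms in solution particle by particle. For all $K$ and $R$,
\[
A\N_t\le\sum_{\tau\in\cT_K}a_0(\tau)\,x\N_t(\tau)+R\rho^K_t+\eps_R.
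\]
Proposition \ref{prop:trees} and \eqref{eq:upper} give $x\N_t(\tau)\le x_t(\tau)+\op$ for each $\tau$. By Lemma \ref{lem:weight}, the finite sum above is then at most $A_t+\op$, and so
\[
\int_0^T(A\N_t-A_t)^+\dd t\le R\int_0^T\rho^K_t\dd t+T\eps_R+\op.
\]
Choosing $R$ large and then $K$ large, we see from \eqref{eq:UI} and Proposition \ref{prop:medium} that the left-hand side tends to $0$ in probability. The function $A$ is continuous and positive, and $1/A\N_s\ge1/A_s-(A\N_s-A_s)^+/A_s^2$ by convexity. Together with \eqref{eq:envelope}, this yields
\[
\theta\N_t=\int_0^t\frac{e^{-2s}}{A\N_s}\dd s\ge\int_0^t\frac{e^{-2s}}{A_s}\dd s-\op=\Theta(t)-\op.
\]
The second claim now follows from Proposition \ref{prop:trees}.
\end{proof}

\subsection{Particles in solution}

\begin{proof}[Proof of Theorem \ref{th:limit}]
The claims about $Q$ are in Lemma \ref{lem:Q}. The continuous functions $\sum_{\tau\in\cT_K}x_t(\tau)$ increase with $K$ to the continuous function $n_t$. By Dini's theorem,
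\[
\delta_K:=\sup_{t\le T}\sum_{\tau\notin\cT_K}x_t(\tau)\longrightarrow0\qquad(K\to\infty).
\]
Moreover, by Proposition \ref{prop:theta}, for each $K$,
\begin{equation}\label{eq:mass}
|n\N_t-n_t-\rho^K_t|\le\delta_K+\op.
\end{equation}
Hence $\int_0^T|n\N_t-n_t|\dd t\to0$ in probability, by Proposition \ref{prop:medium}, and this holds for every $T$.

By monotonicity, $n\N_t$ is at least its average over $[t,t+\eps]$. It is at most its average over $[t-\eps,t]$ if $t\ge\eps$, and at most $1=n_0$ in any case. Since $n$ is continuous, we deduce that $n\N_t=n_t+\op$. Then \eqref{eq:mass} gives $\rho^K_t\le\delta_K+\op$, and letting $K\to\infty$ shows that
\begin{equation}\label{eq:TV}
\sum_\tau|x\N_t(\tau)-x_t(\tau)|=\op,\qquad n\N_t-\sum_\tau x\N_t(\tau)=\op.
\end{equation}

In solution, the activated arms are the bound arms, with at most one exception. Grouping the trees in \eqref{eq:TV} according to their root, and using Lemma \ref{lem:weight}, we get $\|p\N_t-p_t\|_0=\op$. Finally, the terms with $r>R\ge1$ contribute at most
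\[
3\sum_{r>R}r^\beta\big(\mu\N(r)+\mu(r)\big)=O(R^{\beta-\gamma})
\]
to $\|p\N_t-p_t\|_\beta$, uniformly in $t$ and $N$. Hence $\|p\N_t-p_t\|_\beta=\op$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Typical clusters}

\begin{proof}[Proof of Theorem \ref{th:typ}]
Given the configuration, $\Ctyp\N(t)$ is the tree $\tau$ with probability $x\N_t(\tau)/n\N_t$. By \eqref{eq:TV}, and since $n_t>0$, its law converges in total variation to the probability $x_t(\cdot)/n_t$. It remains to recognize this probability.

Write $Q=Q(t)$. By the proof of Lemma \ref{lem:weight}, the weights of the branches at $\theta=\Theta(t)$ add up to $Q$. Dividing them by $Q$ defines a random branch, which is trivial with probability $e^{-t}/Q$. Because weights are products, the following hold.
\begin{itemize}
\item Under $x_t(\cdot)/n_t$, the root has degree $r$ with probability $\mu(r)Q^r/G(Q)$, and its arms carry independent random branches.
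\item Given that a random branch is not trivial, its first particle has degree $r$ with probability
\[
\frac{\Theta(t)\,r\mu(r)Q^{r-1}}{Q-e^{-t}}=\frac{r\mu(r)Q^{r-1}}{G'(Q)},
\]
and its $r-1$ other arms carry independent random branches.
\end{itemize}
The children of a particle correspond to its non-trivial branches. So the underlying graph is a Galton--Watson tree, whose offspring generating functions at the root and elsewhere are respectively
\[
\frac{G((Q-e^{-t})x+e^{-t})}{G(Q)}=G_{\pi_t}(x),\qquad\frac{G'((Q-e^{-t})x+e^{-t})}{G'(Q)}=G_{\hat\pi_t}(x).
\]
The mean of $\hat\pi_t$ is $(Q-e^{-t})G''(Q)/G'(Q)$. For $t<\Tgel$ this is $(1-e^{-t})m_2/m_1<1$, and for $t\ge\Tgel$ it is $1$ by \eqref{eq:Q}.
\end{proof}

\subsection{Limiting concentrations}

Normand and Zambotti \cite{NZ} computed the limit of the solution to \eqref{eq:smolu} as $t\to\infty$; we use the normalization of \cite{BertoinSurvey}. In \cite{MN}, their formula is explained by an informal exchange of the limits in $t$ and $N$. The product formula gives it rigorously, for the final state of the discrete model.

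\begin{cor}
Suppose that $\mu(1)>0$, and let $\beta_\infty=\max_{0<q\le1}q/G_\nu(q)$. For $m\ge2$, the concentration of clusters of size $m$ in the final state converges in probability to
\[
\frac{m_1}{m(m-1)}\,\beta_\infty^{m-1}\,\nu^{*m}(m-2).
\]
\end{cor}

\begin{proof}
Consider the trees with $m$ particles and no free arm. In such a tree, a non-root particle with $j$ children can be entered through any of its $j+1$ arms, so it contributes a factor $\Theta(t)(j+1)\mu(j+1)=m_1\Theta(t)\nu(j)$.

Dwass' formula \cite{Dwass} states that $r$ independent Galton--Watson trees with offspring law $\nu$ have total size $n$ with probability $\frac rn\nu^{*n}(n-r)$. The total weight of our trees is thus
\[
(m_1\Theta(t))^{m-1}\sum_{r\ge1}\mu(r)\,\frac r{m-1}\,\nu^{*(m-1)}(m-1-r)=\frac{m_1}{m-1}\,(m_1\Theta(t))^{m-1}\,\nu^{*m}(m-2).
\]
By \eqref{eq:TV}, this quantity divided by $m$ is the limiting concentration, at time $t$, of the clusters of size $m$ with no free arm. These clusters never change again. For large $N$, every other final cluster of size $m$ contains one of the $F_t$ arms that are free and in solution at time $t$. By the law of large numbers, $F_t/N\le m_1e^{-t}+\op$. Since $m_1\Theta(t)\uparrow\beta_\infty$, letting $t\to\infty$ concludes the proof.
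\end{proof}

Thus $\beta_\infty$ is the final weight of a bond, normalized so that it equals $1$ when there is no gelation.

\appendix
\section{Index of notation}

\begin{itemize}
\item $G$, $m_1$, $m_2$, $\nu$, $\eps_R$, $r_0$: data of the degree distribution (Section \ref{sec:outline}).
\item $F_t$, $A\N_t$: number and concentration of free arms in solution; $A_t=e^{-t}G'(Q(t))$.
\item $\theta\N_t$, $\Theta(t)$: the weight of a bond and its limit, see \eqref{eq:theta}.
\item $w_\tau$, $x\N_t(\tau)$, $x_t(\tau)$: weight, concentration and limiting concentration of a tree (Section \ref{sec:trees}).
\item $\cT_K$, $\rho^K_t$: a finite family of trees, and the mass in solution outside it (Section \ref{sec:medium}).
\end{itemize}

\end{document}
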